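# Time–Space Trade-offs for Tree Path Majorities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A path $\tau$-majority query on a labeled tree asks for the labels that occupy more than a $\tau$ fraction of a given path. For alphabet size $\sigma$ and word size $w$, the best known linear-space structure takes $O(\tau^{-1}\log\log_w\sigma)$ time. It was open whether $O(1/\tau)$ is possible in near-linear space. We show that it is not, and we determine the optimal time–space trade-off over a wide range of thresholds. With $O(sn)$ words, we answer queries in time $O\big(\tau^{-1}\log(2+\frac{\log(2+\tau\sigma)}{\log sw})\big)$. We prove a randomized cell-probe lower bound of $\Omega\big(\tau^{-1}\log\frac{\tau\log\sigma}{\log sw}\big)$. We also remove the $\log^* n$ factor from the query time of the known succinct structures, and answer path minority queries deterministically in $O(1/\tau)$ time and linear space.

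## 1. Introduction

We are given a rooted tree with $n$ nodes, each labeled from an alphabet of size $\sigma\le n$. A query names two nodes $u,v$. Let $P$ be the path between them, $L$ its number of nodes, and $c_P(\ell)$ the number of its nodes labeled $\ell$. The label $\ell$ is a *$\tau$-majority* if $c_P(\ell)>\tau L$, and a *$\tau$-minority* if $1\le c_P(\ell)\le\tau L$.

We use the word RAM with word size $w\ge\log n$. Logarithms are binary, and $H$ is the entropy of the label distribution.

### Previous results

Gagie, He and Navarro [1] introduced path majority queries. For fixed $\tau$, they obtained $O(n)$ words, $O(n\log n)$ construction time and $O(\tau^{-1}\log^*n\log\log_w\sigma)$ query time. The best bounds we know of are in the journal version with Ochoa [2]:

* In linear space, the query time is $O(\tau^{-1}\log\log_w\sigma)$.
* In $2nH+4n+o(n)(H+1)$ bits, or in $nH+O(n)+o(nH)$ bits, it is $O(\tau^{-1}\log^*n\log\log_w\sigma)$. Specifying $\tau$ at query time costs $o(n\log\sigma)$ more bits.

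On arrays, linear space and $O(1/\tau)$ time are achievable [3]. Whether trees admit $O(1/\tau)$ time in linear or near-linear space was posed as an open problem in [1].

For minorities in linear space, Durocher et al. [4] obtained $O(\tau^{-1}\log\log n)$ time, and [1] obtained $O(\tau^{-1}\log\log_w\sigma)$. Rața [5] recently obtained $O(1/\tau)$ with a randomized query that succeeds with probability at least $1/2$.

### New results

Put
$$\lambda_s(x)=\log\Big(2+\frac{\log(2+x)}{\log(sw)}\Big).$$
The factor written $\log\log_w\sigma$ above is $\Theta(\lambda_1(\sigma))$.

**Theorem 1.** For every integer $s\ge1$ there is a deterministic structure of $O(sn)$ words, built in $O(sn)$ time, that supports the following queries. The parameters $0<\varepsilon\le\tau<1$ are given with the query.

* **(a)** In $O(1/\varepsilon)$ time, it lists the nonzero entries of an estimate $\hat c$ with $c_P(\ell)-\varepsilon L\le\hat c(\ell)\le c_P(\ell)$ for all $\ell$.
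* **(b)** It reports exactly the $\tau$-majorities in time $O(1/\varepsilon+\beta\,\lambda_s(\tau\sigma))$, where $\beta$ is the number of labels with $(\tau-\varepsilon)L<c_P(\ell)\le(\tau+\varepsilon)L$. Taking $\varepsilon=\tau/2$ gives worst-case time $O(\tau^{-1}\lambda_s(\tau\sigma))$.
* **(c)** In $O(1/\tau)$ time, it returns a $\tau$-minority or reports that none exists.

**Theorem 2.** Suppose that all $\sigma$ labels occur. There is a structure of $nH+O(n)+o(nH)$ bits that reports the $\tau$-majorities in $O(\tau^{-1}\lambda_1(\sigma))$ time, with $\tau$ given at query time. If $\sigma=w^{\omega(1)}$, its size is $nH+2n+o(n)(H+1)$ bits.

**Theorem 3.** There is an absolute constant $X_0$ such that the following holds. Let $\tau\le1/2$ and $s\ge 1$, and suppose that
$$X:=\frac{\tau\log\sigma}{\log(sw)}\ge X_0 .$$
Then every cell-probe structure for path $\tau$-majorities that uses $sn$ cells of $w$ bits makes $\Omega(\tau^{-1}\log X)$ probes in the worst case. This holds even if $\tau$ is fixed in advance and each query may err with probability $1/3$.

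**Corollary.** Fix $\eta>0$, and let $\log\sigma/\log(sw)$ be sufficiently large. If $2\le1/\tau\le(\log\sigma/\log(sw))^{1-\eta}$, then the optimal query time in $O(sn)$ words is
$$\Theta\Big(\frac1\tau\log\frac{\log\sigma}{\log(sw)}\Big).$$

For example, let $\sigma=n$, $w=\Theta(\log n)$ and $2\le1/\tau\le\log^{0.99}n$. With space anywhere from $O(n)$ to $n\,\mathrm{polylog}\,n$, the optimal time is $\Theta(\tau^{-1}\log\log n)$. This answers the question of [1] negatively, and it also rules out $O(1/\tau+\log\log n)$.

**Scope.** In linear space, our worst-case time is never worse than that of [2], but it is asymptotically better only when $\tau\sigma$ is small. For instance, it is $O(1/\tau)$ whenever $\tau\sigma\le w^{O(1)}$, whereas the earlier bound needed $\sigma\le w^{O(1)}$. In the range of the corollary, no improvement is possible. The exact complexity between these two ranges remains open. We do not analyze the construction time in Theorem 2.

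## 2. Tools

We use the following known results.

* Lowest common ancestors and level ancestors take $O(1)$ time after linear preprocessing [9].
* A set of $w^{O(1)}$ integers can be preprocessed in linear time and space for $O(1)$-time rank queries [10].
* A linear-space dictionary on $m$ keys with $O(1)$ lookup time can be built deterministically in $O(m\log m)$ time [11].
* A doubly linked list can be made partially persistent, with $O(1)$ amortized time and space per update and $O(1)$ worst-case time per traversal step [12].

A node counts as its own ancestor. Let $c_x(\ell)$ be the number of ancestors of $x$ labeled $\ell$. With $z=\mathrm{lca}(u,v)$,
$$c_P(\ell)=c_u(\ell)+c_v(\ell)-2c_z(\ell)+[\mathrm{label}(z)=\ell].\tag{1}$$
Queries use a scratch array indexed by labels, and clear it afterwards.

Let $n'$ be the power of two in $(2n,4n]$. The next lemma is the standard binary search over trie levels [13, 6], stopped early when the query ends in zeros.

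**Lemma 4.** Let $Y\le n^{O(1)}$, and let $\mathcal X\subseteq[0,Yn')$ be a set of $O(n)$ integers. In $O(sn)$ time and space we can build a structure for the following query: given a power of two $K\le Y$ and a multiple $y\in[0,Yn')$ of $K$, return the number of elements of $\mathcal X$ below $y$. The query time is $O(\lambda_s(Y/K))$.

*Proof.* If $n\le w^2$, use [10]. So assume $n>w^2$ and, without loss of generality, $s\le Y$. Radix sort $\mathcal X$ and call every $w^2$-th element a *splitter*. Store each group between consecutive splitters using [10]. It now suffices to count the splitters below $y$.

Let $\Delta$ be the power of two in $[sw,2sw)$, and let $d$ be least with $\Delta^d\ge Yw^2$. Then $d=O(w)$. A level-$i$ interval is an aligned interval of length $\Delta^i$; it has $\Delta$ children of level $i-1$.

Store in a dictionary all level-$d$ intervals that meet $[0,Yn')$, and all intervals of levels $1,\dots,d-1$ that contain a splitter. These are $O(n/w)$ intervals. For each child of a stored interval, record the number of splitters below its left end. All this takes $O(sn)$ time and space.

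Let $i_0=\lfloor\log_\Delta K\rfloor<d$. Below level $d$, the parent of a stored interval is stored. Binary search therefore finds the least $i\in(i_0,d]$ for which the level-$i$ interval containing $y$ is stored. Its child containing $y$ either has no splitter, or has level $i_0$ and so starts at $y$. In both cases the recorded number is the one we want. Finally, $d-i_0=O(1+\log_\Delta(Y/K))$. ∎

We apply the lemma to a family of $Y$ node sets of total size $O(n)$. Number the entry and exit events of a depth-first traversal $0,\dots,2n-1$. For each event $e$ of a node in set $i$, where $0\le i<Y$, create the key $in'+e$. With it, store the number of nodes of that set that are open (entered but not exited) just after $e$, and the deepest of them. Just after $x$ is entered, the open nodes are exactly its ancestors. This gives two operations.

* **(A)** For a family of $O(\log^2n)$ sets, we find the nearest ancestor of $x$ in a given set in $O(1)$ time. Use $K=1$.
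* **(B)** Given $x$, a power of two $K\le\sigma$ and $m$ labels, we compute their values $c_x(\ell)$ in $O(K+m\lambda_s(\sigma/K))$ time. Use one set per label. Round the number of events up to and including the entry of $x$ down to a multiple of $K$, and search once per label. Then scan the fewer than $K$ remaining events to correct all the counts together.

## 3. Proof of Theorem 1

### Blocks

The *rank* of a node $x$ is $\rho(x)=c_x(\mathrm{label}(x))$. For each power of two $f\le n$, choose a residue $a_f$ modulo $f$ such that at most $n/f$ nodes have $\rho(x)\equiv a_f \pmod f$. We obtain $a_{2f}$ from $a_f$ by keeping the less populated of its two refinements.

A node $x$ is an *$f$-anchor* if $\rho(x)\equiv a_f\pmod f$ and $\rho(x)\ge f$. For such a node we define:

* its *block*, the set of its $f$ nearest ancestors that have its label, including $x$;
* its *span*, the number of nodes on the path from $x$ to the top of its block;
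* its *class*, the integer $\lceil\log(\mathrm{span}/f)\rceil\ge0$.

Let $A_{f,j}$ be the set of $f$-anchors of class $j$. There are $O(\log^2n)$ such sets, of total size at most $2n$. One traversal with a stack for each label computes all spans in $O(n)$ time.

A path is *vertical* if one endpoint is an ancestor of the other.

**Lemma 5.** Let $V$ be a vertical path with at most $L$ nodes, let $f\le L$, and let $J=\lceil\log(L/f)\rceil$.

1. The blocks of the $f$-anchors on $V$ are disjoint. If such a block is contained in $V$, its anchor has class at most $J$.
2. At most $3L/f$ nodes of $V$ are $f$-anchors of class at most $J$.
3. For each label, all but at most $2(f-1)$ of its occurrences on $V$ lie in blocks of $f$-anchors that are contained in $V$.

*Proof.* Along a root path, the occurrences of one label have consecutive ranks. Its blocks are consecutive disjoint rank intervals of length $f$. This gives disjointness, and it leaves at most $f-1$ uncovered occurrences at each end of $V$, which proves (3). A block inside $V$ has span at most $L$, which completes (1).

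For (2), an anchor of class at most $J$ has span at most $2^Jf<2L$. Its block therefore lies within $V$ and the $2L$ nodes above $V$. These blocks are disjoint and have $f$ nodes each. ∎

Build operation (A) for the sets $A_{f,j}$. For each $j\le J$, repeated nearest-ancestor queries list $A_{f,j}\cap V$. By Lemma 5(2), the total time is $O(J+1+L/f)=O(L/f)$.

### Part (a)

Let $f$ be the largest power of two not exceeding $1+\varepsilon L/4$. Then $\varepsilon L/8<f\le L$. Partition $P$ into at most two vertical paths. List the anchors on each as above, and keep those whose stored span shows that the block is contained in that vertical path.

Let $\hat c(\ell)$ be $f$ times the number of kept anchors labeled $\ell$. By Lemma 5, $0\le c_P(\ell)-\hat c(\ell)\le4(f-1)\le\varepsilon L$. The time is $O(L/f)=O(1/\varepsilon)$.

### Part (b)

Compute $\hat c$. A label with $\hat c(\ell)>\tau L$ is a majority, and a label with $\hat c(\ell)\le(\tau-\varepsilon)L$ is not. Every other label is among those counted by $\beta$. Count these exactly using (1) and (B), with $K$ the largest power of two not exceeding $\min(1/\tau,\sigma)$. This takes $O(1/\tau+\beta\lambda_s(\tau\sigma))$ time. For $\varepsilon=\tau/2$ we have $\beta<2/\tau$.

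### Part (c)

We adapt two ideas used on arrays [14]: listing distinct labels, and testing a frequency threshold by jumping to an occurrence of a prescribed rank.

For a node $x$, consider the list that holds the lowest occurrence of each label on its root path, deepest first. When a traversal enters $x$, it unlinks the previous occurrence of $x$'s label, if any, and puts $x$ at the front. On exit it undoes these changes. Persistence therefore stores the lists of all nodes in $O(n)$ time and space. We also preprocess for level ancestors the forest that links each node to its nearest proper ancestor with the same label.

Run (a) with $\varepsilon=\tau$, and let $C$ be the set of the $O(1/\tau)$ labels with a nonzero estimate. Any label on $P$ outside $C$ is a minority. Inspect $z=\mathrm{lca}(u,v)$, and walk along the lists of $u$ and $v$ while the nodes are strictly below $z$. If a label outside $C$ appears, return it. Each walk takes $O(|C|+1)$ steps.

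Otherwise we have seen every label $\ell$ on $P$. We also know its lowest occurrences $x_1,\dots,x_m$, one on each side of $z$ where it occurs, so $m\le2$. Then
$$c_P(\ell)=\sum_{i\le m}\big(\rho(x_i)-c_z(\ell)\big)+[\mathrm{label}(z)=\ell].$$
If $m=0$, this value is known. Otherwise, $c_P(\ell)\le\tau L$ is equivalent to $c_z(\ell)\ge h$ for an integer $h$ that we can compute. This is true if $h\le0$ and false if $h>\rho(x_1)$. In the remaining case, it holds exactly when the ancestor of $x_1$ with label $\ell$ and rank $h$ is no deeper than $z$. One level-ancestor query decides this, so each label is tested in $O(1)$ time. ∎

## 4. Proof of Theorem 2

We use the following representations.

* The balanced-parentheses representation of an $m$-node tree takes $2m+o(m)$ bits. It supports parent, depth, lowest common ancestor and parenthesis matching in $O(1)$ time [15].
* A labeled tree, including this representation of its shape, can be stored with $O(1)$-time label access so that $c_x(\ell)$ takes $O(\lambda_1(\sigma))$ time. The size is $nH+O(n)+o(nH)$ bits [16]. If $\sigma=w^{\omega(1)}$, it is $nH+2n+o(n)(H+1)$ bits [17, space analysis in §3].
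* A bitvector of length $2n$ with $2m$ ones can be stored in $O(m\log(n/m)+m+n/\log^3n)$ bits with $O(1)$-time rank and select [18].

Store the labeled tree in this way. Let $F\ge2$ be a power of two with $F=\Theta(\lambda_1(\sigma))$.

**Pruning the anchors.** Order the labels by decreasing number of occurrences $n_\ell$, and let $\pi(\ell)\ge1$ be the position of $\ell$. Since $\pi(\ell)\le n/n_\ell$,
$$\sum_x\log\pi(\mathrm{label}(x))\le nH.\tag{2}$$
Store explicitly the labels with $\pi(\ell)\le\sqrt n$, in order. Keep the sets $A_{f,j}$ only for $f\ge F$. From $A_{f,j}$, delete the anchors whose label has $\pi(\ell)\le\min(2^j,\sqrt n)$. Since $j\le\log n+1$, every remaining anchor satisfies $j\le2\log\pi(\ell)+1$.

**Nearest ancestors.** For each pruned set, store a bitvector marking the parentheses of its nodes, and the parentheses of the forest it induces. As in [1], this supports (A) in $O(1)$ time. Find the last marked parenthesis at or before the opening of $x$. If it is an opening parenthesis, its node is the answer. If it is a closing one, the answer is its node's parent in the induced forest. If the parenthesis or the parent does not exist, there is no such ancestor.

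**Space.** Fix $f$, and let $m_j$ be the size of the pruned set $A_{f,j}$. Then $\sum_jm_j\le n/f$, and (2) gives $\sum_j(j+1)m_j\le2n(H+1)$. Applying $\log a\le\log b+a/b$ twice, we get
$$\sum_jm_j\log\frac n{m_j}\le\sum_jm_j\log\big(f(j+1)^2\big)+\sum_j\frac n{f(j+1)^2},$$
$$\sum_jm_j\log(j+1)\le\frac nf\log\big(f(H+1)\big)+\frac{2n}f .$$
Summing over $f=F,2F,\dots$, all the sets together take
$$O\Big(\frac nF\log\big(F(H+1)\big)\Big)+o(n)$$
bits. This is always $O(n)+o(nH)$. It is $o(n)(H+1)$ if $\sigma=w^{\omega(1)}$, because then $F\to\infty$.

The scratch array will need $O(\sigma\log F)$ bits. All labels occur, so (2) gives $nH\ge\log\sigma!$. Hence $\sigma=O(\sqrt n+nH/\log n)$, and the array takes $o(n)(H+1)$ bits.

**Queries.** If $\tau L<4F$, scan the path using counters that saturate at $4F$. This takes $O(F/\tau)$ time.

Otherwise, let $f\ge F$ be the largest power of two not exceeding $\tau L/4$, and let $J=\lceil\log(L/f)\rceil$. Then $2^J=O(1/\tau)$. Take as candidates:

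* the labels of the remaining $f$-anchors of class at most $J$ on $P$;
* the labels with $\pi(\ell)\le\min(2^J,\sqrt n)$.

By Lemma 5(2), there are $O(1/\tau)$ candidates. A majority has more than $4f$ occurrences on $P$. By Lemma 5, it has a block inside one of the two vertical parts of $P$, with an anchor of class at most $J$. So it is a candidate, whether or not that anchor was deleted. We verify each distinct candidate using (1), in $O(\lambda_1(\sigma))$ time. ∎

## 5. Proof of Theorem 3

One side of a query path can place $k=\Theta(1/\tau)$ labels exactly at the threshold. The answer then reveals, for each of them, whether it occurs on the other side. We show that one such test is as hard as predecessor search (§5.2), and that $k$ tests cost $\Omega(k)$ times as much (§5.3).

The tree has no room for all $k$-tuples of labels. We therefore need this direct-sum statement for tuples that are only pairwise independent.

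Throughout, $k,r\ge1$ are integers and $B\ge1$. Their values are chosen in §5.4. Set
$$\delta=\frac1{100kr},\qquad Q=\text{the least power of two that is at least }9w^2B/\delta^8 .$$

### 5.1 Steering probes into a sample

The following is a form of cell sampling [8] that does not inflate the probability of any query.

**Lemma 6.** Let $0<p\le1$ and $\theta=\delta^2p$. Let $\varphi$ map a finite nonempty set $Z$ to addresses, and call an address $a$ *heavy* if $|\varphi^{-1}(a)|\ge\theta|Z|$. Let $R$ contain each address independently with probability $p$. There is a randomized procedure that, given $Z,\varphi,R$, either aborts or outputs a set $Z'\subseteq Z$, with the following properties.

1. $|Z'|\ge\theta|Z|$, and either $Z'=\varphi^{-1}(a)$ for a heavy $a$, or $\varphi(Z')\subseteq R$.
2. The probability of aborting is at most $2\delta$.
3. For each $z\in Z$, we have $\mathbb E\big[\mathbf 1\{z\in Z'\}/|Z'|\big]\le1/|Z|$, where an abort contributes $0$.

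Probabilities are over $R$ and the coins of the procedure.

*Proof.* Let $\pi_a=|\varphi^{-1}(a)|/|Z|$. For each heavy $a$, give the set $\varphi^{-1}(a)$ weight $\pi_a$. Give the set
$$Z_R=\{z:\varphi(z)\in R\text{ and }\varphi(z)\text{ is not heavy}\}$$
weight $|Z_R|/(p|Z|)$. The total weight $W$ has mean $1$ and variance at most $\sum_{a\text{ not heavy}}\pi_a^2/p\le\theta/p=\delta^2$.

Choose one of these sets, each with probability equal to its weight divided by $\max(1,W)$, and abort with the remaining probability. The chance of this abort is at most $\mathbb E|1-W|\le\delta$. Also abort if the chosen set has fewer than $\theta|Z|$ elements. Only $Z_R$ can be that small, and its weight is then below $\delta^2$. This proves (1) and (2).

Given $R$, the expectation in (3) is at most $1/|Z|$ if $\varphi(z)$ is heavy, and at most $\mathbf 1\{\varphi(z)\in R\}/(p|Z|)$ otherwise. Averaging over $R$ proves (3). ∎

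By (3), a uniform element of $Z'$ equals any given $z$ with probability at most $1/|Z|$. Property (3) also survives iteration with fresh samples, by taking conditional expectations.

### 5.2 One search

This subsection follows the cell-probe elimination strategy of Pătraşcu and Thorup [6, 7], including their published bits and their prefix/suffix dichotomy. We need a version with advice and expected cost, so we prove it in full.

Put
$$M_j=Q^{2^{j-1}}\ \ (j\ge1),\qquad N_j=Q^{2^j-1},\qquad h_j=j2^j\log Q .$$
Then $N_j=M_jN_{j-1}$, $M_j^2=QN_j$ and $h_j/2=\log M_j+h_{j-1}$.

A *level-$j$ instance* $D$ marks at most $N_j$ binary strings of length at most $h_j$. It also has a distribution $\nu_D$ on *keys* $y\in\{0,1\}^{h_j}$. We set $D(y)=1$ if a marked string is a prefix of $y$, and $D(y)=0$ otherwise. Random instances are defined recursively.

At level $0$, the empty string is marked with probability $1/2$.

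At level $j\ge1$, choose independently a fair bit $b$, a uniform $x^*\in\{0,1\}^{h_j/2}$, and $M_j$ level-$(j-1)$ instances $D_i$, indexed by the strings $i$ of length $\log M_j$. To draw a key, first draw a uniform $i$ and $y'\sim\nu_{D_i}$, and let $e$ be the concatenation $iy'$.

* If $b=0$, the marked strings are $i\alpha$, for all $i$ and all $\alpha$ marked in $D_i$. The key is $ez$, with $z$ uniform in $\{0,1\}^{h_j/2}$.
* If $b=1$, the marked strings are $x^*i\alpha$, for the same pairs $i,\alpha$. The key is $x^*e$.

In both cases, the value of $D$ on the key is $D_i(y')$. Induction gives two facts.

* **(F1)** For random $D$ and $y\sim\nu_D$, the variables $y$, $D(y)$ and (if $j\ge1$) $b$ are uniform and mutually independent.
* **(F2)** The number $2^{h_j}\nu_D(y)$ is always an integer.

A *$(j,\kappa)$-scheme* takes as input $\kappa$ independent random level-$j$ instances $D^1,\dots,D^\kappa$. It has public coins, independent of the input and the query. From the input and the coins, it builds a memory and an *advice* string. We require the Shannon entropy of the advice, conditioned on the coins, to be at most $\delta^2\kappa$.

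A query is a pair $(I,y)$, with $I$ uniform and $y\sim\nu_{D^I}$. The query algorithm sees the coins and the advice for free, probes the memory, and should output $D^I(y)$. The *cost* of the scheme is its expected number of probes. Its *error* is the probability that it fails to output the right bit.

**Lemma 7.** Let $j\ge1$. Suppose a $(j,\kappa)$-scheme has $S\le B\kappa N_j$ cells, cost $c$ and error $\epsilon$. Then there is a $(j-1,\kappa M_j)$-scheme with $S$ cells, error at most $\epsilon+2\delta$, and cost at most $c-(1/2-\epsilon-\delta)$.

*Proof.* Let $p=(BN_j)^{-1/2}$ and $\theta=\delta^2p$. Write keys as $xz$ with $|x|=|z|$. Let $\varphi_{I,x}(z)$ be the first address probed on the query $(I,xz)$, or a dummy address $\bot$ if there is no probe. These maps depend only on the coins and the advice. Call the query *heavy* if $\varphi_{I,x}(z)$ is a heavy address of $\varphi_{I,x}$.

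Let $b_I$ and $x_I^*$ be the top-level choices of $D^I$. Define two disjoint events.

* $\mathcal G$: a probe is made, and either $b_I=1$ and the query is heavy, or $b_I=0$ and it is not.
* $\mathcal E$: no probe is made, and the output is wrong.

*The event $\mathcal G$ is likely.* The instances are independent. So, conditioned on the coins, their mutual informations with the advice sum to at most $\delta^2\kappa$. By Pinsker's inequality, the law of (coins, advice, $I$, $D^I$, $y$) is within total variation distance $\delta$ of the law in which $(D^I,y)$ is drawn afresh, independently of the rest.

Under the latter law, (F1) shows that $b_I$ and $D^I(y)$ are fair bits given the coins, the advice and the query. There, $\Pr[\mathcal G\cup\mathcal E]=1/2$. In the real experiment, it follows that
$$\Pr[\mathcal G]\ge1/2-\delta-\epsilon .$$

*The new scheme.* Its coins consist of the old coins, all pairs $(b_I,x_I^*)$, a sample $R$ of rate $p$, and the coins used below. The pairs assemble its $\kappa M_j$ input instances into $\kappa$ independent level-$j$ instances, on which it builds the old memory. Its advice consists of:

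* the old advice;
* the contents of the cells in $R$;
* for each $I$, the contents of the at most $1/\theta$ heavy cells of $\varphi_{I,x_I^*}$.

The added addresses are determined by the coins and the old advice. The conditional entropy of the advice is therefore at most
$$\delta^2\kappa+w(pS+\kappa/\theta)\le3\kappa w\sqrt{BN_j}/\delta^2\le\delta^2\kappa\sqrt{QN_j}=\delta^2\kappa M_j .$$

On a query $((I,i),y')$, let $e=iy'$. If $b_I=1$, run the old algorithm on $(I,x_I^*e)$. If $b_I=0$, apply Lemma 6 to $\varphi_{I,e}$, choose $z$ uniformly from $Z'$, and run the old algorithm on $(I,ez)$. On an abort, stop without probing. Skip the first probe whenever its cell is in the advice.

By Lemma 6(3), each outcome of the old experiment is produced with at most its original probability. So the error grows by at most the abort probability $2\delta$. On $\mathcal G$, the first probe is skipped: its cell is a stored heavy cell if $b_I=1$, and it lies in $R$ if $b_I=0$. The old number of probes minus $\mathbf 1_{\mathcal G}$ is nonnegative, so the new cost is at most $c-\Pr[\mathcal G]$. ∎

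**Lemma 8.** An $(r,\kappa)$-scheme with at most $B\kappa N_r$ cells and error at most $2/5$ has cost at least $r/20$.

*Proof.* Lemma 7 preserves the product $\kappa N_j$, so we can apply it $r$ times. Each application lowers the cost by at least $1/2-2/5-2r\delta\ge1/20$. The final cost is nonnegative. ∎

### 5.3 A direct sum from pairwise independence

Let $U=2^{h_r}$, so that $U\ge QN_r$. Let $q=U^{14kr}$, which is a power of two. Identify the *types* $t\in[k]$ with distinct elements of the field $\mathbb F_q$.

A *point* is a pair $(t,x)\in[k]\times\mathbb F_q$. A *line* is one of the $q^2$ affine functions $\xi:\mathbb F_q\to\mathbb F_q$. It passes through the points $(t,\xi(t))$. Every point lies on $q$ lines, and two distinct points share at most one line.

In the *batch problem*, the input is a level-$r$ instance $D_{g,t,x}$ for each $g\in[G]$ and each point $(t,x)$. A query $(g,y,\xi)$, where $y$ is any of the $U$ keys, asks for the $k$ bits $D_{g,t,\xi(t)}(y)$.

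**Lemma 9.** Let $\kappa=Gq$. Suppose that a randomized structure for the batch problem uses $S\le\min(B\kappa N_r,2^{2w})$ cells, makes at most $T$ probes, and answers every query on every input correctly with probability at least $2/3$. Then $T\ge kr/80$.

*Proof.* We may assume that $T\le kr$ and that every query makes exactly $T$ probes. Let all the instances be independent and random. We construct an $(r,\kappa)$-scheme with error at most $2/5$ and cost at most $4T/k$. Lemma 8 then gives the claim.

**Step 1: a probe rarely serves two types.** Fix the instances and the structure's coins. Let $a_i(g,y,\xi)$ be the $i$-th address probed. Put $\gamma=U^{-4kr}$ and $\Lambda=U^{12kr}$. For a given triple $(g,y,i)$, let $n_a$ be the number of lines with $a_i(g,y,\xi)=a$. We say that:

* an address $a$ is *popular* if $n_a>q^2/\Lambda$;
* a point *owns* $a$ if at least $\gamma q$ lines through it have $a_i(g,y,\xi)=a$.

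Let $\chi_{t,i}(g,y,\xi)$ be $1$ if $a_i(g,y,\xi)$ is not popular and is owned by $(t,\xi(t))$, and $0$ otherwise. Define weights
$$W_t(g,y,\xi)=U\,\nu_{D_{g,t,\xi(t)}}(y),\qquad \mu(g,y,\xi)=\frac{\prod_tW_t(g,y,\xi)}{GUq^2}.$$
By (F1) and (F2), each $W_t$ is an integer in $[0,U]$ with mean $1$ over the random instance. Hence the total mass $\sum\mu$ has expectation $1$. We claim that, for every $i$,
$$\mathbb E\sum_{g,y,\xi}\mu(g,y,\xi)\sum_t\chi_{t,i}(g,y,\xi)\le2.\tag{3}$$

The queries with $\sum_t\chi_{t,i}\le1$ contribute at most $1$ in expectation. To bound the others, fix $(g,y)$. Each line passes through exactly one point of each type, so an address $a$ has at most $kn_a/(\gamma q)$ owners. Two owners determine at most one line. The number of lines with $\sum_t\chi_{t,i}\ge2$ is thus at most
$$\sum_{a\text{ not popular}}\Big(\frac{kn_a}{\gamma q}\Big)^2\le\frac{k^2q^2}{\gamma^2\Lambda}.$$
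Each contributes at most $kU^k/(GUq^2)$. Over all $GU$ pairs $(g,y)$, they contribute at most $k^3U^k/(\gamma^2\Lambda)\le1$, since $k\le U$. This proves (3).

**Step 2: the scheme.** The public coins consist of:

* a uniform type $t$, and all the instances of the other types;
* the structure's coins;
* independent address samples $R_1,\dots,R_T$ of rate $p=1/U$;
* the coins used by the query algorithm below.

The $\kappa$ input instances serve as the instances $D_{g,t,x}$, indexed by $I=(g,x)$. The memory is that of the batch structure.

The advice has two parts. The first holds the contents of the cells in $R_1,\dots,R_T$. Given the coins, its entropy is at most
$$wkrS/U\le\kappa wkrB/Q\le\delta^2\kappa/2 .$$
The second lists the address and contents of every cell that is popular for some $(g,y,i)$. There are at most $GUkr\Lambda$ such cells, so this list can be encoded in at most
$$5w\cdot GUkr\Lambda\le\tfrac12\delta^2GU^2\Lambda\le\delta^2\kappa/2$$
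bits. The advice therefore meets the entropy requirement.

On a query $((g,x),y)$, form a set $Z_0$ with $\prod_{t'\ne t}W_{t'}(g,y,\xi)$ copies of each line $\xi$ through $(t,x)$. It can be computed from the coins and the query. Abort if $|Z_0|<q/2$.

Then perform steps $i=1,\dots,T$. The invariant before step $i$ is that we know the contents of the first $i-1$ cells probed by $(g,y,\xi)$, for every $\xi\in Z_{i-1}$. We can therefore compute $\varphi=a_i(g,y,\cdot)$ on $Z_{i-1}$. Apply Lemma 6 with the sample $R_i$ to obtain $Z_i$, aborting if it aborts.

* If $\varphi(Z_i)\subseteq R_i$, all the required contents are in the advice.
* Otherwise $\varphi$ takes a single value $a$ on $Z_i$. Read $a$ from the advice if it is listed there, and probe it if not.

This maintains the invariant. The lemma applies because neither the memory nor $Z_{i-1}$ depends on $R_i$. At the end, choose a uniform $\xi\in Z_T$ and output bit $t$ of the structure's answer to $(g,y,\xi)$.

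**Step 3: the error.** Condition on $t$, the scheme's input and the query. Distinct lines through $(t,x)$ share no other point. Hence the $q$ multiplicities in $Z_0$ are independent. Each has mean $1$ and lies in $[0,U^k]$, so its variance is at most $U^k$. Chebyshev's inequality gives
$$\Pr[|Z_0|<q/2]\le4U^k/q\le\delta .$$
The total abort probability is thus at most $(2T+1)\delta\le0.03$.

By Lemma 6(3), for every value of the instances and the structure's coins, each element of $Z_0$ is finally chosen with probability at most $1/|Z_0|$. The set $Z_0$ does not depend on the structure's coins. The error is therefore at most $1/3+0.03<2/5$.

**Step 4: the cost.** Suppose that step $i$ probes an address $a$. Here $\theta=\delta^2/U\ge U^{-2}$, so $|Z_i|\ge U^{-2kr}q/2$. Multiplicities are at most $U^k$, so $Z_i$ contains at least $\gamma q$ distinct lines. Thus $(t,x)$ owns $a$. Since $a$ is not popular, $\chi_{t,i}=1$ on all of $Z_i$.

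Condition on $t$, all instances, the structure's coins and the query. By iterating Lemma 6(3), the probability of a probe in step $i$ is at most the average of $\chi_{t,i}$ over $Z_0$. There is no probe when $|Z_0|<q/2$, so this probability is at most
$$\frac2q\sum_{\xi:\,\xi(t)=x}\chi_{t,i}(g,y,\xi)\prod_{t'\ne t}W_{t'}(g,y,\xi).$$
The query $((g,x),y)$ has probability $W_t(g,y,\xi)/(GqU)$, for any line $\xi$ through $(t,x)$. Averaging over queries therefore gives at most $2\sum_{g,y,\xi}\mu\,\chi_{t,i}$.

The joint law of the instances and the structure's coins does not depend on $t$. Averaging over these and over $t$, inequality (3) bounds the probability of a probe in step $i$ by $4/k$. So the cost is at most $4T/k$. ∎

### 5.4 Reduction to path majorities

**Parameters.** Given the values in Theorem 3, choose
$$k=\lfloor1/(2\tau)\rfloor\ge\frac1{4\tau},\qquad r=\lfloor\tfrac12\log X\rfloor,\qquad B=24sk .$$
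Since $X\ge1$, we have $k,r\le\log\sigma\le w$ and $2s\le n$. Thus $\log Q=O(\log(sw))$, and
$$\log q=14kr^22^r\log Q=O\Big(\frac{\log^2X}{\sqrt X}\,\log\sigma\Big).$$
If $X_0$ is large enough, then $q^5\le\sigma\le n$. Put $L=6kqN_r\le q^2$ and $G=\lfloor n/L\rfloor$.

**The tree.** Given an input of the batch problem, we build a tree whose labels are the $kq$ points and one blank label. The root is blank. Below it we hang two kinds of subtrees.

1. For each $g$, take the complete binary trie of all strings of length at most $h_r$. Replace each string $\alpha$ by a downward chain. The chain has one blank node, followed by one node labeled $(t,x)$ for each instance $D_{g,t,x}$ that marks $\alpha$. Children attach at the bottom of the chain. This subtree has at most $2U+kqN_r\le L/3$ nodes.
2. For each line $\xi$, take a downward path of $L$ nodes. Its first $k\lfloor\tau L\rfloor\le L/2$ nodes carry $\lfloor\tau L\rfloor$ copies of each label $(t,\xi(t))$. The remaining nodes are blank.

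Subtrees of the first kind have at most $n/3$ nodes in total. Those of the second kind have $q^2L\le q^4\le n/3$ nodes. Add blank leaves to the root until there are exactly $n$ nodes.

**The queries.** Let $v$ be the bottom of the chain of the key $y$ in subtree $g$. The label $(t,x)$ occurs on the root path of $v$ if and only if $D_{g,t,x}(y)=1$. This root path has at most $L/2$ nodes.

We can therefore choose $u$ on the path of $\xi$ so that the path from $u$ to $v$ has exactly $L$ nodes. It then includes all the non-blank nodes on the path of $\xi$. Consequently,
$$(t,\xi(t))\text{ is a $\tau$-majority of the path from $u$ to $v$}\iff D_{g,t,\xi(t)}(y)=1 .$$

Tables of at most $n$ cells give the name and depth of $v$, and then the name of $u$, in three probes. A path majority structure with $sn$ cells and $T$ probes thus solves the batch problem with $T+3$ probes and at most $2sn$ cells.

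Since $n\le2GL=12k\,Gq\,N_r$, we have $2sn\le B\,Gq\,N_r$. Also $2sn\le n^2\le2^{2w}$. Lemma 9 now gives $T+3\ge kr/80$. For large enough $X_0$, it follows that $T=\Omega(\tau^{-1}\log X)$. This proves Theorem 3. ∎

In the range of the corollary, $X\ge(\log\sigma/\log(sw))^{\eta}$. Theorem 3 then matches Theorem 1(b), which proves the corollary.

## References

1. T. Gagie, M. He, G. Navarro. Tree path majority data structures. ISAAC 2018. arXiv:1806.01804.
2. T. Gagie, M. He, G. Navarro, C. Ochoa. Tree path majority data structures. *Theoretical Computer Science* 833:107–119, 2020.
3. D. Belazzougui, T. Gagie, J. I. Munro, G. Navarro, Y. Nekrich. Range majorities and minorities in arrays. arXiv:1606.04495.
4. S. Durocher, R. Shah, M. Skala, S. V. Thankachan. Linear-space data structures for range frequency queries on arrays and trees. *Algorithmica*, 2016.
5. O. Rața. Faster linear-space data structures for path frequency queries. SWAT 2026. arXiv:2604.18667.
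6. M. Pătraşcu, M. Thorup. Time-space trade-offs for predecessor search. STOC 2006.
7. M. Pătraşcu, M. Thorup. Randomization does not help searching predecessors. SODA 2007.
8. R. Panigrahy, K. Talwar, U. Wieder. Lower bounds on near neighbor search via metric expansion. FOCS 2010.
9. M. A. Bender, M. Farach-Colton. The LCA problem revisited, LATIN 2000; and The level ancestor problem simplified, *Theoretical Computer Science*, 2004.
10. M. Pătraşcu, M. Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. FOCS 2014.
11. T. Hagerup, P. B. Miltersen, R. Pagh. Deterministic dictionaries. *Journal of Algorithms*, 2001.
12. J. R. Driscoll, N. Sarnak, D. D. Sleator, R. E. Tarjan. Making data structures persistent. *Journal of Computer and System Sciences*, 1989.
13. D. E. Willard. Log-logarithmic worst-case range queries are possible in space Θ(N). *Information Processing Letters*, 1983.
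14. T. M. Chan, S. Durocher, M. Skala, B. T. Wilkinson. Linear-space data structures for range minority query in arrays. *Algorithmica*, 2015.
15. G. Navarro, K. Sadakane. Fully functional static and dynamic succinct trees. *ACM Transactions on Algorithms*, 2014.
16. M. He, J. I. Munro, G. Zhou. A framework for succinct labeled ordinal trees over large alphabets. *Algorithmica*, 2014.
17. D. Tsur. Succinct representation of labeled trees. arXiv:1312.6039.
18. M. Pătraşcu. Succincter. FOCS 2008.
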